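\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\title{\textbf{Polygons and defining relations for\\ skein algebras of planar surfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mathcal{S}_n$ be the Kauffman bracket skein algebra of the disk with $n$ holes, over a commutative ring containing an invertible element $q^{\frac12}$. Chen proved that the relations among the standard generators of $\mathcal{S}_n$ follow from relations of bounded degree on subsurfaces. The bound is $6$ if $q+q^{-1}$ is invertible, and otherwise it is $2k+2$ on a subsurface with $k$ holes. We give a short proof of this theorem and lower the second bound to $2k$. The proof takes place in a quotient of the associated graded algebra, whose basis consists of noncrossing families of polygons. It rests on one skein identity with four crossings and on elementary properties of noncrossing partitions.

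\medskip
\noindent{\bf Keywords:} Kauffman bracket skein algebra; planar surface; defining relation; noncrossing partition\\
{\bf MSC2020:} 57K16, 57K31
\end{abstract}

\section{Introduction}

Throughout, $R$ is a commutative unital ring in which an invertible element $q^{\frac12}$ has been chosen. The {\it Kauffman bracket skein algebra} $\mathcal{S}(\Sigma;R)$ of an oriented surface $\Sigma$ is spanned over $R$ by the isotopy classes of framed links in $\Sigma\times(0,1)$, modulo the relations
$$\mathbf{l}\sqcup\bigcirc=-(q+q^{-1})\mathbf{l},\qquad \mathbf{l}_\times=q^{\frac12}\mathbf{l}_\infty+q^{-\frac12}\mathbf{l}_0.$$
Here $\bigcirc$ is a trivial circle, and $\mathbf{l}_\infty,\mathbf{l}_0$ are the two smoothings of a crossing of $\mathbf{l}_\times$. In a product, the first factor is placed above the second. A {\it multicurve} is a possibly empty family of disjoint simple closed curves in $\Sigma$, none of them nullhomotopic. The isotopy classes of multicurves form an $R$-basis of $\mathcal{S}(\Sigma;R)$; see \cite[Fact 4.1]{PS00} or \cite[Corollary 4.1]{SW07}. This is the only result on skein algebras that we use without proof.

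For $R=\mathbb{C}$ and $q^{\frac12}=-1$, the skein algebra is the coordinate ring of the ${\rm SL}(2,\mathbb{C})$-character variety of $\Sigma$ \cite{Bu97,PS00,PS19}. The following question, Problem 1.92 (J) in \cite{Ki97}, therefore asks for a quantum version of the classical theory of trace identities. In it, $\Sigma_{g,k}$ is the surface of genus $g$ with $k$ boundary circles.

\begin{prob}[Bullock and Przytycki]
What is the structure of the algebra $\mathcal{S}(\Sigma_{g,k};\mathbb{Z}[q^{\pm\frac12}])$?
\end{prob}

Bullock \cite{Bu99} found finitely many generators, and Przytycki and Sikora \cite{PS00} showed that fewer suffice when $q+q^{-1}$ is invertible. Presentations for small surfaces were obtained by Bullock and Przytycki \cite{BP00}, and for $\Sigma_{0,5}$ at generic $q$ by Cooke and Lacabanne \cite{CL}. For all planar surfaces, Chen \cite{Ch22} bounded the degrees of the defining relations. He later extended the bound, with $q+q^{-1}$ invertible, to other surfaces by the same method \cite{Ch24}. Our purpose is to give a simpler proof of the main theorem of \cite{Ch22}.

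Take $\Sigma=\Sigma_{0,n+1}$ to be a large disk in the plane with small holes centred at $(1,0),\ldots,(n,0)$, and put $\mathcal{S}_n=\mathcal{S}(\Sigma;R)$. Let $\mathbf{z}_i$ be the vertical segment running up from the $i$-th hole to the outer boundary. For nonempty $I\subseteq\{1,\ldots,n\}$, let $t_I$ be the simple closed curve that crosses $\mathbf{z}_i$ once for each $i\in I$ and avoids the other $\mathbf{z}_i$. It surrounds exactly the holes indexed by $I$, and its {\it degree} is the cardinality $\#I$. Degrees add in a monomial, and a relation has degree $\le m$ if all of its monomials do.

For $S\subseteq\{1,\ldots,n\}$ with $\#S=k$, cutting $\Sigma$ along the $\mathbf{z}_i$ with $i\notin S$ gives a surface $\Delta_S\cong\Sigma_{0,k+1}$. A relation is {\it supported} by $\Delta_S$ if it involves only curves $t_I$ with $I\subseteq S$ and holds in $\mathcal{S}(\Delta_S;R)$.

\begin{thm}\label{thm:main}
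Let $n\ge1$.
\begin{enumerate}
\item[\rm(a)] If $q+q^{-1}$ is invertible in $R$, then the $t_I$ with $\#I\le3$ generate $\mathcal{S}_n$. The ideal of relations among them is generated by relations of degree $\le6$ supported by subsurfaces $\Delta_S$ with $\#S\le6$.
\item[\rm(b)] For every $R$, the $2^n-1$ curves $t_I$ generate $\mathcal{S}_n$. The ideal of relations among them is generated by relations of degree $\le2k$ supported by subsurfaces $\Delta_S$ with $\#S=k\le n$.
\end{enumerate}
In both cases, the relations can be chosen so that each of their monomials meets each $\mathbf{z}_i$ at most twice.
\end{thm}

This contains Chen's theorem, which has $2k+2$ in place of $2k$ and does not include the last sentence. The statements about generators are due to \cite{PS00} and \cite{Bu99}, and they are proved again below.

Chen assigns a polynomial in the generators to every knot, by pulling an arc to the top or to the bottom through crossing changes and then chopping it up. Most of his proof shows that, modulo relations of low degree, the result is independent of the choices and respects the skein relations. We do not need such an assignment. We first discard terms of lower degree and multiples of the central curves $t_i$. What remains is a graded algebra $E$ in which multicurves become noncrossing families of polygons. The theorem then reduces to showing that a certain module is spanned by noncrossing products and at most one further element.

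Two ideas are taken from \cite{Ch22}. Lemma \ref{lem:chop} is the leading part of one of Chen's chopping identities, and Lemma \ref{lem:slide} is a special case of his comparison between chopping at the top and chopping at the bottom in two disjoint places. Both are proved here. Filtering by intersection numbers is a standard device \cite{Bu99,PS19}. Up to powers of $q^{\frac12}$, the rules for computing in $E$ are those of Muller's skein algebra of a marked disk \cite{Mu16}. Noncrossing bases and straightening go back to Kempe's work on invariants of points on the line. Howard, Millson, Snowden and Vakil \cite{HMSV} give an account of it, and they also use the devices of clumping vertices and of breaking graphs into small components.

Section 2 constructs $E$, and Section 3 describes it in terms of polygons. Section 4 contains the spanning argument, from which Theorem \ref{thm:main} is deduced in Section 5. Two routine verifications, Lemmas \ref{lem:taut} and \ref{lem:chop}, are carried out in Section 6.

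\section{Set up}

Put $\alpha=q+q^{-1}$. Vectors $\mathsf{w}=(w_1,\ldots,w_n)\in\mathbb{Z}_{\ge0}^n$ are compared entry by entry. We write $|\mathsf{w}|=\sum_iw_i$ and $t^{\mathsf{w}}=t_1^{w_1}\cdots t_n^{w_n}$, and $\mathsf{e}_i$ is the $i$-th unit vector. The curves $t_i$ are parallel to the boundary, so they are central in $\mathcal{S}_n$.

Cutting $\Sigma$ along all the $\mathbf{z}_i$ produces a disk $D$. The two copies of $\mathbf{z}_i$ in $\partial D$ are called {\it sides}. Together with the boundary of the $i$-th hole, which lies between them, they form a segment of $\partial D$ called the $i$-th {\it gate}.

A {\it diagram of degree} $\mathsf{w}$ is a tangle diagram in $D$ with $2w_i$ ends on the $i$-th gate, for each $i$. Slide $w_i$ of these ends to each side and reglue, so that the $j$-th end of the gate is joined to the $(2w_i+1-j)$-th. This gives a link diagram in $\Sigma$ that meets $\mathbf{z}_i$ in $w_i$ points, and hence an element of $\mathcal{S}_n$.

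\begin{defn}
A {\it matching} is a diagram without crossings or closed components, taken up to isotopy. Its components are called {\it chords}. It is {\it taut} if no chord has both ends on one side, and {\it essential} if no chord has both ends on one gate.
\end{defn}

\begin{lem}\label{lem:taut}
Regluing is a bijection from taut matchings to isotopy classes of multicurves.
\end{lem}

If a taut matching has a chord with both ends on the $i$-th gate, then an innermost such chord joins the two middle ends of the gate and closes up to $t_i$. Hence the multicurve basis of $\mathcal{S}_n$ can be written as
\begin{equation}\label{eq:basis}
\{t^{\mathsf{a}}\mathbf{m}\colon \mathsf{a}\in\mathbb{Z}_{\ge0}^n,\ \mathbf{m}\text{ an essential matching}\}.
\end{equation}

Let $F_{\mathsf{w}}$ be the span of the taut matchings of degree $\le\mathsf{w}$. Resolving crossings and making a matching taut never raise the degree. So every diagram of degree $\mathsf{w}$ lies in $F_{\mathsf{w}}$, and $F_{\mathsf{u}}F_{\mathsf{v}}\subseteq F_{\mathsf{u}+\mathsf{v}}$. Put
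\begin{equation}\label{eq:E}
F'_{\mathsf{w}}=\sum_{i\colon w_i>0}\big(F_{\mathsf{w}-\mathsf{e}_i}+t_iF_{\mathsf{w}-\mathsf{e}_i}\big),\qquad
E_{\mathsf{w}}=F_{\mathsf{w}}/F'_{\mathsf{w}},\qquad E=\bigoplus_{\mathsf{w}}E_{\mathsf{w}}.
\end{equation}
Since the $t_i$ are central, $E$ is a graded algebra. By (\ref{eq:basis}), {\it the essential matchings of degree $\mathsf{w}$ form a basis of $E_{\mathsf{w}}$}.

A {\it cap} is a strand that joins two adjacent ends of one gate and takes part in no crossing. {\it A diagram with a cap is zero in $E$}. Indeed, either the cap closes up to $t_i$, or it can be pushed across $\mathbf{z}_i$ to lower the degree.

\begin{nota}
Fix $\mathsf{w}$ and let $d=|\mathsf{w}|$. Divide the $2d$ ends into consecutive pairs, called {\it slots}, so that the $i$-th gate holds $w_i$ slots. Number the slots along $\partial D$ by $[d]=\{1,\ldots,d\}$, starting with the first gate.

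For $X\subseteq[d]$, put $X^c=[d]\setminus X$ and $E_X=E_{\mathsf{u}}$, where $u_i$ is the number of slots of $X$ in the $i$-th gate. A {\it diagram on $X$} is one whose ends are those of the slots in $X$. It defines an element of $E_X$. If $x,y$ are diagrams on disjoint sets $X,Y$, then $x\circ y$ denotes the diagram on $X\cup Y$ obtained by laying $x$ over $y$.
\end{nota}

\begin{lem}\label{lem:twist}
In $E_{X\cup Y}$ we have $x\circ y=q^{\omega(X,Y)}xy$, where
$$\omega(X,Y)=\epsilon\sum{\rm sgn}(s-s').$$
The sum runs over the pairs $(s,s')\in X\times Y$ that lie in a common gate, and $\epsilon=\pm1$ depends only on orientation conventions.
\end{lem}

\begin{proof}
On each $\mathbf{z}_i$, push the points of $x$ towards the outer boundary and those of $y$ towards the hole. This shows that $xy$ is also represented by $x$ laid over $y$, but with the ends in another order. In a gate with $u$ slots of $X$ and $v$ slots of $Y$, there come first $u$ ends of $x$, then the $2v$ ends of $y$, and then the other $u$ ends of $x$.

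Sliding an end of $x$ over a neighbouring end of $y$ adds a crossing next to the gate. One smoothing has a cap and the other restores the previous diagram. So the slide multiplies the class by $q^{\frac12}$ or $q^{-\frac12}$, according to its direction.

Suppose the gate has $a$ pairs with $s>s'$ and $b$ pairs with $s<s'$. Starting from $x\circ y$, it takes $4a$ slides to bring all ends of $x$ to the front, and then $2uv=2a+2b$ slides in the opposite direction to reach $xy$. The net number is $2(a-b)$.
\end{proof}

In particular, $\circ$ is a well-defined bilinear map $E_X\times E_Y\to E_{X\cup Y}$. All we need to know about $\omega$ is that it is additive in each argument under disjoint unions.

\section{Chopping up polygons}

Give $[d]$ and its subsets their cyclic order. An {\it interval of $X$} is a nonempty set of cyclically consecutive elements of $X$. An {\it interval}, without qualification, is an interval of $[d]$. Two disjoint sets of slots {\it cross} if they cannot be enclosed in disjoint intervals. A partition is {\it noncrossing} if no two of its blocks cross.

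\begin{lem}\label{lem:interval}
Let $\pi$ be a noncrossing partition of $X$ with at least two blocks. For each $s\in X$, some block not containing $s$ is an interval of $X$. Consequently, at least two blocks are intervals of $X$.
\end{lem}

\begin{proof}
Cut the cyclic order at $s$. Among the blocks not containing $s$, choose one whose first and last elements are closest. An element between these two that belonged to another block would force that whole block to lie between them, contrary to the choice. For the second assertion, repeat the argument with $s$ in the block just found.
\end{proof}

\begin{defn}
For nonempty $X\subseteq[d]$, the {\it polygon} $p_X\in E_X$ is the matching that joins the second end of each slot of $X$ to the first end of the next slot of $X$. Call $X$ {\it admissible} if it has at least two slots and at most one in each gate.
\end{defn}

If $X$ is admissible, then $p_X$ is the class of $t_I$, where $I$ is the set of gates met by $X$. Otherwise $p_X$ has a cap, so $p_X=0$.

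We draw $D$ round and all chords straight, with the ends placed so that no three chords are concurrent. Then $X$ and $Y$ cross exactly when a chord of $p_X$ meets a chord of $p_Y$. For a noncrossing partition $\pi$, let $p_\pi$ be the union of the polygons of its blocks. This is their $\circ$-product, taken in any order.

\begin{lem}\label{lem:basis}
The $p_\pi$, for the noncrossing partitions $\pi$ of $X$ into admissible blocks, form a basis of $E_X$.
\end{lem}

\begin{proof}
Take a matching on $X$ and shrink each slot to a point. The chords then form disjoint simple closed curves in $D$, each of which visits its slots in cyclic order. So the matching is $p_\pi$ for a unique noncrossing partition $\pi$. It is essential exactly when every block is admissible.
\end{proof}

\begin{exmp}
For $\mathsf{w}=(2,2,2)$, the gates hold the slots $\{1,2\}$, $\{3,4\}$, $\{5,6\}$. The only noncrossing partition into admissible blocks is $\{2,3\},\{4,5\},\{6,1\}$. Thus $E_{\mathsf{w}}$ is free of rank one, with basis $t_{12}t_{23}t_{13}$.
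\end{exmp}

The next identity is the only skein computation in the proof. We abbreviate $p_{\{a,c\}}$ to $p_{ac}$, and so on.

\begin{lem}\label{lem:chop}
Suppose $\#J\ge4$, and let $a,b,c$ be cyclically consecutive in $J$. Then each of $p_{ac}\circ p_{J\setminus\{a,c\}}$ and $p_{J\setminus\{a,c\}}\circ p_{ac}$ equals
$$\alpha\,p_J+q^{\pm2}\,p_{ab}\circ p_{J\setminus\{a,b\}}+q^{\mp2}\,p_{bc}\circ p_{J\setminus\{b,c\}}+p_{abc}\circ p_{J\setminus\{a,b,c\}},$$
for a suitable choice of sign.
\end{lem}

When $\alpha$ is invertible, we can solve for $p_J$; we call this {\it chopping} $J$ at $a,b,c$. The result has one crossing term, in which $p_{ac}$ may be put first or last as we please, and three noncrossing terms. Together with Lemmas \ref{lem:twist} and \ref{lem:basis}, this gives the following.

\begin{cor}\label{cor:generate}
The algebra $E$ is generated by the classes of the $t_I$. If $\alpha$ is invertible, those with $\#I\le3$ suffice.
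\end{cor}

\section{Properties of the multiplication map}

Let $E_+=\bigoplus_{\mathsf{v}\ne0}E_{\mathsf{v}}$. Let $K_{\mathsf{w}}$ be the part of $E_+\otimes_EE_+$ of degree $\mathsf{w}$, and let
$$\mu\colon K_{\mathsf{w}}\to E_{\mathsf{w}},\qquad x\otimes y\mapsto xy.$$
As usual for graded algebras, $\ker\mu$ measures the relations of degree $\mathsf{w}$ that do not follow from those of lower degree.

\begin{prop}\label{prop:injective}
The map $\mu$ is injective in each of the following cases:
\begin{enumerate}
\item[\rm(A)] $\alpha$ is invertible and $d=|\mathsf{w}|\ge7$;
\item[\rm(B)] $w_i\ge3$ for some $i$.
\end{enumerate}
\end{prop}

For the rest of this section we assume (A) or (B).

\begin{defn}
For an ordered partition $(B_1,\ldots,B_r)$ of $[d]$ with $r\ge2$, define the {\it word}
$$\langle B_1,\ldots,B_r\rangle=q^{\sum_{k<l}\omega(B_k,B_l)}\;p_{B_1}\otimes(p_{B_2}\cdots p_{B_r})\in K_{\mathsf{w}}.$$
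Let $N\subseteq K_{\mathsf{w}}$ be the span of the words whose partition is noncrossing.
\end{defn}

By Lemma \ref{lem:twist}, $\mu$ sends this word to $p_{B_1}\circ\cdots\circ p_{B_r}$. By Lemma \ref{lem:basis}, words span $K_{\mathsf{w}}$. A word with an inadmissible block is zero and will be ignored, so all blocks may be assumed to have at least two slots. In case (B), every word with two blocks is zero, because one of the blocks has two slots in the $i$-th gate.

The tensor sign in a word can be moved to any of the $r-1$ positions. Hence {\it any run of adjacent blocks, other than the whole word, may be rewritten by an identity among $\circ$-products of polygons}. The powers of $q$ agree because $\omega$ is additive. We use this in three ways.
\begin{enumerate}
\item[(R1)] If $r\ge3$, two adjacent blocks that do not cross may be interchanged.
\item[(R2)] A run other than the whole word may be replaced by a linear combination of noncrossing partitions of its union.
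\item[(R3)] In case (A), a block with at least four slots may be chopped.
\end{enumerate}

\begin{lem}\label{lem:N}
{\rm(i)} If some block of a word is an interval, then the word lies in $N$.

{\rm(ii)} The map $\mu$ is injective on $N$, and $\mu(N)$ is spanned by the basis elements $p_\pi$ for which $\pi$ has at least two blocks.
\end{lem}

\begin{proof}
(i) An interval crosses no other block. Move it to the front by (R1) if $r\ge3$, and apply (R2) to the remaining blocks.

(ii) By Lemma \ref{lem:basis}, it suffices to show that a noncrossing word does not depend on the order of its blocks. For $r\ge3$ this is (R1), and for $r=2$ in case (B) the word is zero. In case (A), let the two blocks be $B$ and $J$, with $\#J\ge4$. Chop $J$ by the same formula in $\langle B,J\rangle$ and in $\langle J,B\rangle$. Since $B$ crosses no subset of $J$, the resulting words agree by (R1).
\end{proof}

\begin{lem}\label{lem:straighten}
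In case {\rm(B)}, $K_{\mathsf{w}}=N$.
\end{lem}

\begin{proof}
We show that $\langle B_1,\ldots,B_r\rangle\in N$ by induction on the number of crossings among the chords of its polygons. We may assume that this number is positive and that $r\ge3$. Choose crossing blocks $B_k,B_l$ with $k<l$ and $l-k$ minimal. By (R1) we can make them adjacent.

Resolve the crossings of $p_{B_k}\circ p_{B_l}$. After trivial circles are removed, each state is isotopic to $p_\pi$ for a noncrossing partition $\pi$ of $B_k\cup B_l$. Let $\mathbf{c}$ be a chord of another block. If a chord of $p_\pi$ crosses $\mathbf{c}$, then the strand of the state with the same ends must meet $\mathbf{c}$. So $p_\pi$ crosses $\mathbf{c}$ no more often than $p_{B_k}\circ p_{B_l}$ does. The crossings between $p_{B_k}$ and $p_{B_l}$ have disappeared, so each resulting word has fewer crossings.
\end{proof}

We turn to case (A). Slots are numbered modulo $d$, and $\equiv$ denotes congruence modulo $N$. Put
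$$C_j=\{j-1,j+1\},\qquad g_j=\langle C_j,C_j^c\rangle,\qquad g'_j=\langle C_j^c,C_j\rangle.$$
Suppose a block $J$ with $\#J\ge4$ contains $j-1,j,j+1$, and chop it there. Each of the three noncrossing terms has an interval as a block, so Lemma \ref{lem:N} (i) gives
\begin{equation}\label{eq:window}
\alpha\langle\ldots,J,\ldots\rangle\equiv\langle\ldots,C_j,J\setminus C_j,\ldots\rangle\equiv\langle\ldots,J\setminus C_j,C_j,\ldots\rangle.
\end{equation}

\begin{lem}\label{lem:slide}
In case {\rm(A)}, all the $g_j$ and $g'_j$ are congruent modulo $N$.
\end{lem}

\begin{proof}
Let $k\in\{j+3,j+4\}$. Since $d\ge7$, the triples $\{j-1,j,j+1\}$ and $\{k-1,k,k+1\}$ are disjoint. Applying (\ref{eq:window}) to $g_j$ and to $g'_k$, we get
$$\alpha g_j\equiv\langle C_j,(C_j\cup C_k)^c,C_k\rangle\equiv\alpha g'_k.$$
Hence $g_j\equiv g'_{j+4}\equiv g_{j+1}$ for all $j$.
\end{proof}

\begin{lem}\label{lem:span}
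In case {\rm(A)}, $K_{\mathsf{w}}=N+Rg_1$.
\end{lem}

\begin{proof}
Let $M=N+Rg_1$. It contains all $g_j$ and $g'_j$, by Lemma \ref{lem:slide}. Call a nonempty proper subset $B$ of $[d]$ {\it good} if every word that begins or ends with $B$ lies in $M$. Intervals are good, by Lemma \ref{lem:N} (i).

By (R2), to prove that $B$ is good it suffices to treat the words $\langle B,\pi\rangle$ and $\langle\pi,B\rangle$, where $\pi$ is a noncrossing partition of $B^c$. If $\pi$ has a good block, then both words lie in $M$, because (R1) lets us move that block to the end opposite to $B$.

\medskip
{\bf Step 1.} {\it Every set containing three consecutive slots is good. So is $A\setminus\{s\}$, whenever $A$ is an interval with $\#A\le d-3$ and $s\in A$.}

Let $B=A\setminus\{s\}$. If $\pi$ has at least two blocks, then Lemma \ref{lem:interval} provides a block that is an interval of $A^c\cup\{s\}$ and avoids $s$. This block is an interval of $[d]$, so it is good. Only $\pi=\{B^c\}$ remains.

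For $B=C_j$, the remaining words are $g_j$ and $g'_j$, so $C_j$ is good. A set containing $j-1,j,j+1$ is therefore good, either because it is an interval or by (\ref{eq:window}). For general $B=A\setminus\{s\}$, the block $B^c$ contains the interval $A^c$, which has at least three slots. So $B^c$ is good, and hence $B$ is good.

\medskip
{\bf Step 2.} {\it If $\#B\in\{2,3\}$ and $\pi$ has at least two blocks, then $\pi$ has a good block.}

By Lemma \ref{lem:interval}, two blocks $B_1,B_2$ of $\pi$ are intervals of $B^c$. So there are disjoint intervals $A_1,A_2$ with $B_l\subseteq A_l\subseteq B_l\cup B$ for $l=1,2$. As $\#B\le3$, one of them, say $A_1$, contains at most one slot of $B$. Then $A_1$ misses at least one slot of $B$ and at least two slots of $B_2$, so $\#A_1\le d-3$. Thus $B_1$ is either an interval or good by Step 1.

\medskip
{\bf Step 3.} {\it Every $B$ with $\#B\in\{2,3\}$ is good.}

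By Step 2, only $\pi=\{B^c\}$ remains. If $\#B=2$, then $B^c$ has at least five slots and is the union of at most two intervals. It therefore contains three consecutive slots and is good by Step 1.

If $\#B=3$, then $\#B^c\ge4$, and we chop $B^c$ anywhere. In the crossing term, put the block with two slots at the end opposite to $B$; we have just seen that this block is good. The three noncrossing terms are covered by Step 2.

\medskip
Finally, take any word. If its first block has at least four slots, chop that block. We obtain a linear combination of words that begin with a block of two or three slots, and these lie in $M$ by Step 3.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:injective}]
Case (B) follows from Lemmas \ref{lem:N} and \ref{lem:straighten}. Consider case (A).

If some gate holds two slots $s,s+1$, then $C_{s+3}^c$ contains both, so $g_{s+3}=0$. By Lemmas \ref{lem:slide} and \ref{lem:span}, $K_{\mathsf{w}}=N$, and Lemma \ref{lem:N} applies.

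Otherwise $p_{[d]}$ is a basis element of $E_{\mathsf{w}}$, and $\mu(N)$ is spanned by the other basis elements. Lemma \ref{lem:chop} gives $\mu(g_1)\in\alpha p_{[d]}+\mu(N)$. Since $\alpha$ is invertible and $\mu$ is injective on $N$, it is injective on $N+Rg_1=K_{\mathsf{w}}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{nota}
For part (a), assume that $\alpha$ is invertible and put
$$G=\{t_I\colon 1\le\#I\le3\},\qquad \Omega=\{\mathsf{w}\colon w_i\le2\text{ for all }i,\text{ and }|\mathsf{w}|\le6\}.$$
For part (b), put
$$G=\{t_I\colon I\ne\emptyset\},\qquad \Omega=\{\mathsf{w}\colon w_i\le2\text{ for all }i\}.$$
Let $\mathcal{T}$ be the free associative $R$-algebra on $G$, graded by $\deg t_I=\sum_{i\in I}\mathsf{e}_i$, and let $\theta\colon\mathcal{T}\to\mathcal{S}_n$ be the natural map. Let $\mathcal{Q}_{\mathsf{w}}$ be the span of the monomials of degree $\le\mathsf{w}$. Let $\mathcal{I}$ be the two-sided ideal generated by the modules $\mathcal{Q}_{\mathsf{w}}\cap\ker\theta$ with $\mathsf{w}\in\Omega$.
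\end{nota}

\begin{thm}\label{thm:kernel}
The map $\theta$ is surjective, and $\ker\theta=\mathcal{I}$.
\end{thm}

\begin{proof}
We have $\theta(\mathcal{Q}_{\mathsf{w}})=F_{\mathsf{w}}$ by induction on $|\mathsf{w}|$. Indeed, the left side contains $F'_{\mathsf{w}}$ by the inductive hypothesis, and it maps onto $E_{\mathsf{w}}$ by Corollary \ref{cor:generate}. So $\theta$ is surjective.

Let $\widetilde{\mathcal{S}}=\mathcal{T}/\mathcal{I}$, and let $\widetilde{F}_{\mathsf{w}}$ be the image of $\mathcal{Q}_{\mathsf{w}}$ in it. For $t_I\in G$, the commutator $t_it_I-t_It_i$ has its degree in $\Omega$, so $t_i$ is central in $\widetilde{\mathcal{S}}$. Define $\widetilde{F}'_{\mathsf{w}}$ and the graded algebra $\widetilde{E}$ from the $\widetilde{F}_{\mathsf{w}}$ as in (\ref{eq:E}). Then $\widetilde{E}$ is generated by the classes of the elements of $G$, and $\theta$ induces a graded surjection $\widetilde{E}\to E$.

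We show by induction on $|\mathsf{w}|$ that $\widetilde{E}_{\mathsf{w}}\to E_{\mathsf{w}}$ is bijective. If $\mathsf{w}\in\Omega$, then $\widetilde{F}_{\mathsf{w}}\to F_{\mathsf{w}}$ is bijective by the definition of $\mathcal{I}$, and it carries $\widetilde{F}'_{\mathsf{w}}$ onto $F'_{\mathsf{w}}$. Suppose $\mathsf{w}\notin\Omega$. The module $K_{\mathsf{w}}$ involves only the parts of $E$ of lower degree. So by the inductive hypothesis, $\mu$ factors as
$$K_{\mathsf{w}}\longrightarrow\widetilde{E}_{\mathsf{w}}\longrightarrow E_{\mathsf{w}}.$$
The first map is surjective, because every monomial of degree $\mathsf{w}$ has at least two factors. The composite is injective by Proposition \ref{prop:injective}. Hence the second map is injective.

For each essential matching $\mathbf{m}$, of degree $\mathsf{w}$ say, choose a preimage $\widetilde{\mathbf{m}}\in\widetilde{F}_{\mathsf{w}}$. By what we have just proved, these preimages span $\widetilde{F}_{\mathsf{w}}$ modulo $\widetilde{F}'_{\mathsf{w}}$. By induction on $|\mathsf{w}|$, the elements $t^{\mathsf{a}}\widetilde{\mathbf{m}}$ therefore span $\widetilde{\mathcal{S}}$. They map bijectively to the basis (\ref{eq:basis}), so $\widetilde{\mathcal{S}}\to\mathcal{S}_n$ is an isomorphism.
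\end{proof}

It remains to identify the supports. Let $\mathsf{w}\in\Omega$, and put $S=\{i\colon w_i>0\}$ and $k=\#S$. An element of $\mathcal{Q}_{\mathsf{w}}\cap\ker\theta$ involves only curves $t_I$ with $I\subseteq S$. By Lemma \ref{lem:taut}, applied to $\Delta_S$ and to $\Sigma$, the map $\mathcal{S}(\Delta_S;R)\to\mathcal{S}_n$ sends distinct basis elements to distinct basis elements. It is thus injective, and the relation is supported by $\Delta_S$.

Each monomial of the relation meets each $\mathbf{z}_i$ at most twice and has degree at most $|\mathsf{w}|\le2k$. In part (a) we also have $k\le|\mathsf{w}|\le6$. Theorem \ref{thm:main} follows. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:taut}}

Make a multicurve transverse to the $\mathbf{z}_i$. No component lies inside $D$, so cutting gives a matching. If some chord has both ends on one side, push an innermost such chord across that side. This lowers the degree, so after finitely many steps the matching is taut.

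Conversely, take a taut matching. Travel along each reglued component, and record $x_i$ or $x_i^{-1}$ at each crossing with $\mathbf{z}_i$, according to the direction. This gives a nonempty cyclically reduced word in the free group $\pi_1(\Sigma)=\langle x_1,\ldots,x_n\rangle$. So the component is not nullhomotopic, and its isotopy class determines the word up to rotation and inversion.

Chords correspond to pairs of cyclically adjacent letters. Hence the isotopy class of the multicurve determines the number of chords between any two sides. Since chords do not cross, these numbers determine the matching. \qed

\subsection{Proof of Lemma \ref{lem:chop}}

Let $a^-$ and $c^+$ be the slots of $J$ that precede $a$ and follow $c$; they coincide if $\#J=4$. The two chords of $p_{ac}$ cross the two chords that run from $b$ to $a^-$ and $c^+$, and there are no other crossings. Regard the four crossings as a braid on four strands, with $a$ at the bottom left, $b$ at the bottom right and $c$ at the top right. The two ends at the top left continue to $a^-$ and $c^+$.

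Read from bottom to top, this braid is $\sigma_2\sigma_1\sigma_3\sigma_2$, with $\sigma_i=\lambda+\lambda^{-1}U_i$. Here $\lambda=q^{\pm\frac12}$, according to which polygon is on top. The Temperley--Lieb generators $U_i$ satisfy
$$U_i^2=-\alpha U_i,\qquad U_iU_{i\pm1}U_i=U_i,\qquad U_1U_3=U_3U_1.$$
With $P=\sigma_1\sigma_3=\lambda^2+U_1+U_3+\lambda^{-2}U_1U_3$, the braid equals
$$\lambda^2P+U_2P+PU_2+\lambda^{-2}U_2PU_2.$$
A product that begins with $U_1$ or $U_3$ has a cap at $a$ or $b$, and one that ends with $U_3$ has a cap at $c$. Discarding these, the four summands become
$$\lambda^4,\qquad \lambda^2U_2+U_2U_1,\qquad \lambda^2U_2,\qquad (2\lambda^{-2}-\alpha)U_2+\lambda^{-4}U_2U_1U_3U_2.$$
Since $\lambda^2+\lambda^{-2}=\alpha$, their sum is
$$\alpha U_2+\lambda^{-4}U_2U_1U_3U_2+\lambda^4+U_2U_1.$$
Inserted in the diagram, the tangles $U_2$, $U_2U_1U_3U_2$, $1$ and $U_2U_1$ give, respectively,
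$$p_J,\qquad p_{ab}\circ p_{J\setminus\{a,b\}},\qquad p_{bc}\circ p_{J\setminus\{b,c\}},\qquad p_{abc}\circ p_{J\setminus\{a,b,c\}}.$$
This is the stated formula. \qed

\end{document}
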